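\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Stable supersonic optoacoustic solitons in Bragg gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gap-acoustic solitons (GASs) are pulses of light in a Bragg grating that carry
a density pulse through electrostriction. They have been thought to be absent
in an interval of velocities above the speed of sound, and unstable beyond it.
We classify all bright GASs and find that a second family fills the interval.
We then reduce the linear stability problem exactly to one scalar equation with
an elementary kernel. For the usual Kerr nonlinearity and moderate
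electrostriction, we prove that GASs close to the band edge are spectrally
stable at every subsonic velocity, at every velocity inside the supposedly
forbidden interval, and on an explicit set of higher velocities. We also prove
that there are two distinct supersonic instabilities. One is nonoscillatory and
occurs beyond an amplitude threshold given by a closed-form equation. The other
is an internal vibration that grows by emitting sound, at a rate that we
calculate.
\end{abstract}

\maketitle

\textit{Introduction.}---A Bragg grating in a Kerr medium supports gap solitons
at any velocity below the group velocity of light \cite{gap}, and slow ones
have been produced in fibers \cite{Mok}. A slow pulse compresses the medium and
so interacts with sound. Tasgal, Band, and Malomed \cite{TBM} found exact
gap-acoustic solitons (GASs) for this interaction, except at velocities between
the speed of sound $\beta_s$ and a critical value $\beta_{\rm cr}$. Every
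supersonic GAS that they simulated was unstable, and they suggested a link with
the decrease of momentum with velocity. Later work added Brillouin scattering,
analyzed the conserved quantities \cite{TSB}, and proposed a way to launch slow
GASs \cite{STB}. To our knowledge, neither stability nor instability has been
proved for any GAS.

More is known without sound. The integrable massive Thirring model has an
exactly solvable linearization \cite{KL} and orbitally stable solitons
\cite{PS}. Perturbation theory about it, with numerical spectra, revealed the
internal modes and the oscillatory and translational instabilities of ordinary
gap solitons \cite{BPZ}. For nonlinear Dirac equations there are conditions for
eigenvalues to collide at zero \cite{BCS}, and a proof of small-amplitude
spectral stability for Soler-type nonlinearities \cite{BC}. Recent results for
generalized vector nonlinearities are numerical \cite{JKC}. In the related
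Zakharov system, supersonic solitons were studied in Ref.~\cite{HMM}, and small
solitary waves were recently proved to have no internal mode \cite{MR}.

In this work we find all bright GASs, prove an instability criterion valid at
any amplitude, and determine stability near the band edge. In particular,
supersonic motion does not imply instability. We take from Ref.~\cite{BPZ} the
idea of using the Thirring model as a reference and following modes that leave
the band edges, but our departure from that model need not be small. The parity
argument for real eigenvalues follows the idea of Ref.~\cite{parity}.

We use the inviscid model of Ref.~\cite{TBM}, scaled so that the group
velocity, the Bragg reflectivity, and the coefficient $\chi_{\rm es}$ equal one:
\begin{subequations}\label{model}
\begin{align}
0&=iu_t+iu_z+v+W_uu, & W_u&=\chi_s|u|^2+\chi_x|v|^2+w,\\
0&=iv_t-iv_z+u+W_vv, & W_v&=\chi_x|u|^2+\chi_s|v|^2+w,\\
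0&=w_{tt}-\beta_s^2w_{zz}+\lambda(|u|^2+|v|^2)_{zz}.
\end{align}
\end{subequations}
Here $u,v$ are the counterpropagating envelopes, $w$ is the density variation,
$0<\beta_s<1$, and $\lambda\neq0$. With $r_z=w$, the photon number and momentum
are
\begin{equation*}
N=\int(|u|^2+|v|^2)\,dz,\qquad
P=\int\left[\im(u^*u_z+v^*v_z)-\lambda^{-1}r_zr_t\right]dz .
\end{equation*}
By reflection symmetry we may take the soliton velocity $\beta\ge0$.

\textit{Soliton solutions.}---By a bright soliton we mean a solution that
depends only on $z-\beta t$, apart from a common time-harmonic factor in $u$ and
$v$, tends to zero at infinity, and has $(u,v)\not\equiv0$. Define
\begin{equation}\label{G}
G(b)=\chi_x+\chi_s\frac{1+b^2}{1-b^2}
+\frac{2\lambda}{(\beta_s^2-b^2)(1-b^2)},
\end{equation}
and write $G=G(\beta)$, $\mu=\lambda/(\beta_s^2-\beta^2)$, $\beta=\tanh\eta$,
$\gamma=\cosh\eta$, $\zeta=\gamma(z-\beta t)$, and $\tau=\gamma(t-\beta z)$.

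\emph{Bright solitons exist if and only if $\beta<1$, $\beta\ne\beta_s$, and
$G\neq0$. Up to translation and a constant phase, they are}
\begin{subequations}\label{sol}
\begin{align}
u&=\sqrt{e^{\eta}n/|G|}\;e^{i\varsigma(\Theta+\phi/2-\Omega\tau)},&
v&=-\varsigma\sqrt{e^{-\eta}n/|G|}\;e^{i\varsigma(\Theta-\phi/2-\Omega\tau)},&
w&=2\gamma\mu n/|G|,\\
n&=2\ep^2/C,&
\tan(\phi/2)&=\tan(Q/2)\tanh\xi,&
\Theta&=2\gamma^2\beta(\chi_s+\mu)\phi/G,
\end{align}
\end{subequations}
\emph{with $0<Q<\pi$, together with the algebraic limit $Q\to\pi$.} Here
\begin{equation*}
\varsigma=\sgn G,\qquad \Omega=\cos Q,\qquad \ep=\sin Q,\qquad
\xi=\ep\zeta,\qquad C=\cosh2\xi+\Omega .
\end{equation*}
For $G>0$ these are the solitons of Ref.~\cite{TBM}. The interval
$\beta_s<\beta<\beta_{\rm cr}$ is where $G<0$. Its solitons are rarefaction
pulses that emerge from the opposite edge of the band gap. At fixed $\beta$,
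small $Q$ means small amplitude.

To prove the classification, note that photon conservation gives
$(1-\beta)|u|^2=(1+\beta)|v|^2$, and the acoustic equation gives
$(\beta_s^2-\beta^2)w=\lambda(|u|^2+|v|^2)$. For $\beta\ge1$ or $\beta=\beta_s$
these force $v=0$, and hence $u=0$. Otherwise $u$ and $v$ never vanish, by
uniqueness for the profile equations. The familiar conjugation symmetry of
coupled-mode equations extends to Eqs.~(\ref{model}) as
\begin{equation*}
(u,v,w;\chi_s,\chi_x,\lambda)\to(u^*,-v^*,-w;-\chi_s,-\chi_x,-\lambda).
\end{equation*}
It reverses the sign of $G$ and preserves stability, so in derivations we may
assume $G\ge0$. For $G>0$ put $u=(e^\eta n_1/G)^{1/2}e^{i\theta_1}$,
$v=-(e^{-\eta}n_2/G)^{1/2}e^{i\theta_2}$, $\phi=\theta_1-\theta_2$,
$M=\sqrt{n_1n_2}$, and
$D_\pm=\partial_\tau\pm\partial_\zeta=e^{\pm\eta}(\partial_t\pm\partial_z)$.
The optical equations become
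\begin{subequations}\label{polar}
\begin{gather}
D_+n_1=-D_-n_2=-2M\sin\phi,\label{amp}\\
D_+\theta_1=e^{\eta}W_u-\frac{n_2}{M}\cos\phi,\qquad
D_-\theta_2=e^{-\eta}W_v-\frac{n_1}{M}\cos\phi.\label{phase}
\end{gather}
\end{subequations}
A soliton has $n_1=n_2=n$ and $\theta_{1,2}=\Theta\pm\phi/2-\Omega\tau$ for
some real $\Omega$. With primes on functions denoting $d/d\zeta$,
\begin{equation*}
n'=-2n\sin\phi,\qquad \phi'=2(\Omega-\cos\phi+n),\qquad
\Theta'=2\gamma^2\beta(\chi_s+\mu)n/G .
\end{equation*}
The first integral $n(\Omega-\cos\phi)+n^2/2$ vanishes at infinity, so
\begin{equation}\label{first}
\phi'=n=2(\cos\phi-\Omega).
\end{equation}
A positive decaying $n$ requires $-1\le\Omega<1$, and integration gives
Eqs.~(\ref{sol}). For $G=0$ the first integral is $|u|^2(\Omega-\cos\phi)$.
Then $\phi$ is constant and $|u|$ is a pure exponential, which cannot decay at
both ends.

The remaining results are expressed through
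\begin{equation}\label{K}
g_1=\frac{G_\eta}{G},\qquad g_2=\frac{G_{\eta\eta}}{G},\qquad
K=g_2-2g_1^2=-G\,\partial_\eta^2\frac1G,\qquad
\Delta=1+Q^2g_1^2+K(1-Q\cot Q).
\end{equation}
Equation~(\ref{first}) gives $\int n\,d\zeta=2Q$ and $\int n^2d\zeta=4h$, where
$h=\sin Q-Q\cos Q$. Using
$G_\eta=4\gamma^2\beta(\chi_s+\mu)+4\beta\mu^2/\lambda$, and $Q_\eta=g_1Q$ at
fixed $N$, we obtain
\begin{equation}\label{NP}
N=\frac{4Q}{|G|},\qquad P=\frac{4\gamma}{G}(\beta\sin Q+g_1h),\qquad
\left.\frac{\partial P}{\partial\beta}\right|_N
=\frac{4\gamma^3\sin Q}{G}\,\Delta .
\end{equation}

\textit{Stability.}---We remove the time-harmonic factor of the soliton and
linearize Eqs.~(\ref{model}). A growing mode is a solution equal to
$e^{-i\omega t/\gamma}$ times a square-integrable function of $z-\beta t$, with
$\im\omega>0$. The GAS is called (spectrally) stable if it has no growing mode
at any frequency. Define
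\begin{equation}\label{coef}
c_{1,2}=\frac{\pm\beta_s-\beta}{1\mp\beta\beta_s},\quad
r_{1,2}=\frac{\lambda}
{\beta_sG\gamma^4(1\mp\beta\beta_s)(\beta_s\mp\beta)^3},\quad
J=1-\frac{G(1/\beta)}{G(\beta)},\quad
\Phi=\sum_{j=1}^2\frac{r_j}{|c_j|}\Bigl(g_1-\frac1{c_j}\Bigr)^2 ,
\end{equation}
where $G(1/\beta)=\chi_x-\chi_s$ at $\beta=0$. The $c_j$ are the sound
velocities in the $(\zeta,\tau)$ frame. The following statements hold for any
real $\chi_s,\chi_x$ and any velocity at which solitons exist. They are proved
in Appendixes A--C.

(I) \emph{If $\Delta<0$, the GAS has a growing mode with purely imaginary
$\omega$. Thus, whenever $K<0$, all GASs with $Q_c<Q<\pi$ are unstable, where
$Q_c$ is the unique root of}
\begin{equation}\label{Qc}
\frac{1+g_1^2Q_c^2}{1-Q_c\cot Q_c}=-K .
\end{equation}

(II) \emph{Suppose that $J>0$, and that either $K<0$, or $K>0$ and $\Phi>0$.
Then there is $Q_0>0$ such that all GASs with $0<Q<Q_0$ are stable.}

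(III) \emph{If $K>0$ and $\Phi<0$, all GASs with sufficiently small $Q$ have an
oscillatory growing mode, with}
\begin{equation}\label{rate}
\re\omega=\frac{Q^2}{2}+O(Q^4),\qquad
\im\omega=-\frac{\pi^2}{768}K\Phi\,Q^9+O(Q^{10}).
\end{equation}

Each coefficient has a simple meaning. If $K>0$, a vibration detaches from the
band edge nearest the soliton frequency. The sum $\Phi$ measures the comoving
energy that this vibration radiates into the two sound waves. A wave that the
soliton overtakes carries negative energy in the soliton frame, so emitting it
can amplify the vibration. If $K<0$, there is no vibration to amplify. The
condition $J>0$ says that no mode detaches from the far band edge.

Consider now the physical ratio of Kerr coefficients and moderate
electrostriction,
\begin{equation}\label{phys}
\chi_x=2\chi_s>0,\qquad \lambda>0,\qquad
\beta_s^2+\frac{3\lambda}{4\chi_s}\le\frac13 .
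\end{equation}
Appendix D shows that $G$ and $J$ then each have one zero, $\beta_{\rm cr}$ and
$\beta_J$, with $\beta_s<\beta_{\rm cr}<\beta_J<1$, and that the signs are as
follows.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Velocity & Signs & GAS at small $Q$\\
\hline
$0\le\beta<\beta_s$ & $J>0$, $K>0$, $\Phi>0$ & stable\\
$\beta_s<\beta<\beta_{\rm cr}$ & $J>0$, $K<0$ & stable\\
$\beta>\beta_J$ with $K<0$ & $J>0$ & stable\\
$\beta>\beta_{\rm cr}$ with $K>0$ & $\Phi<0$ & unstable, Eq.~(\ref{rate})\\
$\beta_{\rm cr}<\beta\le\beta_J$ with $K<0$ & $J\le0$ & not decided here\\
\hline
\end{tabular}
\end{center}
The finitely many velocities with $K=0$ are also undecided. The third row
includes all velocities close enough to 1. In the limit $\lambda\to0$ at fixed
supersonic $\beta$, the third row applies for $\beta^2>2\sqrt3-3$, that is, above
$\beta\approx0.68$, and the fourth applies below it.

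Equation~(\ref{NP}) settles the role of the momentum slope. For the solitons of
Ref.~\cite{TBM}, which have $G>0$, a negative slope \emph{at fixed photon
number} implies instability by (I). A positive slope does not imply stability,
as the fourth row shows. The stable solitons of the second row have a negative
slope.

As an example, take the values used for the supersonic simulation displayed in
Ref.~\cite{TBM}, $\beta_s=0.2$, $\beta=0.25$, and $\lambda=0.001$, with
$\chi_x=2\chi_s=1$. The formulas give $g_1\approx1.67$, $K\approx-54.4$,
$J\approx0.71$, and $Q_c\approx0.25$. The three values simulated there,
$Q=\pi/3$, $\pi/2$, and $2\pi/3$, all exceed $Q_c$, so (I) proves their
instability at this velocity. By (II), sufficiently weak solitons with the same
velocity are stable. For this medium the last row of the table lies within
$0.203<\beta<0.205$.

\textit{Summary.}---Under conditions (\ref{phys}), bright GASs exist at all
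speeds below the group velocity except $\beta_s$ and $\beta_{\rm cr}$, and there
are open ranges of supersonic velocity in which weak GASs are stable. Above
$\beta_{\rm cr}$, the sign of $K$ selects between a nonoscillatory instability
beyond the threshold (\ref{Qc}) and an acoustically amplified vibration at small
amplitude. The stability results concern the linearized inviscid equations. The
bound $Q_0$ depends on the velocity and is not explicit, and we do not exclude
further instabilities between $Q_0$ and $Q_c$.

\medskip
\textit{Appendix A: Reduction to a scalar equation.}---Since
$t=\gamma(\tau+\beta\zeta)$, a mode can be written as $e^{-i\omega\tau}$ times a
profile in $\zeta$. The optical equations express the derivative of the
intensity through the fields, so the profile obeys a linear ordinary
differential system with exponentially convergent coefficients. Its spatial
exponents at infinity are $i\omega/c_j$ and $\pm\nu$, where
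\begin{equation*}
\nu=\sin\vartheta,\qquad \cos\vartheta=\Omega+\alpha,\qquad
\alpha=\pm\omega,\qquad \re\nu>0 .
\end{equation*}
All have real parts of modulus at least $\im\omega$, because $|c_j|<1$ and
$|\re\sin\vartheta|\ge|\im\cos\vartheta|$. The factor $e^{-i\omega\beta\zeta}$
therefore does not affect decay, and growing modes are exactly the
exponentially decaying profiles.

By Eq.~(\ref{amp}), $\delta n_{1,2}=q'\pm i\omega q$ with
$q=(\delta n_1-\delta n_2)/(2i\omega)$. With $f=\delta\phi$, the remaining
content of Eq.~(\ref{amp}) is
\begin{equation}\label{lin1}
q''+\omega^2q+2q'\sin\phi+2nf\cos\phi=0 .
\end{equation}
Equations~(\ref{phase}) give both derivatives of $\theta_1+\theta_2$. As
$\omega\ne0$, they determine its perturbation algebraically, subject to the
compatibility condition
\begin{equation}\label{compat}
\phi_{\zeta\zeta}-\phi_{\tau\tau}
+D_+\Bigl(\frac{n_1}{M}\cos\phi\Bigr)-D_-\Bigl(\frac{n_2}{M}\cos\phi\Bigr)
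+(W_u-W_v)_t-(W_u+W_v)_z=0 .
\end{equation}
In laboratory variables $G\,\delta|u|^2=q_z-q_t$ and $G\,\delta|v|^2=q_z+q_t$.
The perturbation of the last two terms is thus
\begin{equation*}
(2/G)\left[(\chi_x-\chi_s)q_{tt}-(\chi_x+\chi_s)q_{zz}\right]-2\,\delta w_z .
\end{equation*}
A Fourier component $e^{ik\zeta-i\omega\tau}$ has the complex laboratory phase
velocity $b=(\beta k+\omega)/(k+\beta\omega)$, and
$\delta w=2\lambda q_z/[G(\beta_s^2-b^2)]$. The last display then equals
$2(k^2-\omega^2)\,q\,G(b)/G(\beta)$. Define $\cT$ by
\begin{equation*}
\omega^2\cT=(k^2-\omega^2)\left[G(b)/G(\beta)-1\right].
\end{equation*}
It is a rational function of $\omega/k$, with at most simple poles at
$0,c_1,c_2$, and with the value $J$ at infinity. Its partial fractions are
\begin{equation}\label{T}
\cT=\frac{\ep g_1}{\omega}\,p+\frac{g_2}{2}+\sum_jr_j\frac{p_j}{p-p_j},\qquad
p=-i\partial_\xi,\qquad p_j=\frac{\omega}{\ep c_j},\qquad
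J=\frac{g_2}{2}-r_1-r_2 .
\end{equation}
Kernels and the inner product $\langle\cdot,\cdot\rangle$ will refer to the
measure $d\xi$. The operator $p_j/(p-p_j)$ has the kernel
\begin{equation}\label{ac}
i\sgn(c_j)\,p_j\,e^{ip_j(\xi-\xi')}\quad\text{for } c_j(\xi-\xi')>0,
\qquad 0\quad\text{otherwise}.
\end{equation}
The linearization of Eq.~(\ref{compat}) now reads
\begin{equation}\label{lin2}
f''+\omega^2f-2(f\sin\phi)'+2\omega^2(q/n)\cos\phi-2(q''+\omega^2q)
=-2\omega^2\cT q .
\end{equation}

Put $q=nX$ and $f=q+\psi$. Since $\phi'=n$ and $q'+2q\sin\phi=nX'$,
Eqs.~(\ref{lin1}) and (\ref{lin2}) become
\begin{equation*}
(nX')'+\omega^2nX+2n\psi\cos\phi=0,\qquad
(n\psi')'+\omega^2n\psi+2\omega^2nX\cos\phi=-2\omega^2n\cT q .
\end{equation*}
Their left sides decouple. For $\alpha=\pm\omega$,
\begin{equation}\label{L}
L_\alpha(\psi+\alpha X)=2\omega^2n\cT q,\qquad
L_\alpha=-\partial_\zeta n\partial_\zeta-\alpha^2n-2\alpha n\cos\phi .
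\end{equation}
The equation $L_\alpha Z=0$ has the solutions $Z(\zeta)$ and $Z(-\zeta)$, where
\begin{equation*}
Z(\zeta)=e^{\nu\zeta}\Bigl(e^{-\xi}\sin\frac{\vartheta+Q}{2}
+e^{\xi}\sin\frac{\vartheta-Q}{2}\Bigr).
\end{equation*}
Indeed, $\sin\phi=\ep\sinh(2\xi)/C$ and $\cos\phi=\Omega+\ep^2/C$ give
\begin{equation*}
-\frac Cn\,e^{-l\zeta}L_\alpha e^{l\zeta}
=\tfrac12[(l-\ep)^2-\nu^2]e^{2\xi}+\tfrac12[(l+\ep)^2-\nu^2]e^{-2\xi}
+\Omega(l^2+\alpha^2)+2\alpha .
\end{equation*}
For $l=\nu\pm\ep$ the constant term is $2\ep\sin(Q\pm\vartheta)$, and the two
contributions to $L_\alpha Z$ cancel. The Wronskian of the two solutions is
$4\ep^2\nu\alpha/n\neq0$. Hence $L_\alpha$ has the Green's function
$-Z(\zeta_<)Z(-\zeta_>)/(4\ep^2\nu\alpha)$ with respect to $d\zeta$, for the
boundary condition that $\sqrt n\,(\psi+\alpha X)$ decays. Subtracting the two
solutions of Eq.~(\ref{L}) gives
\begin{equation}\label{BS}
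q=\cS\cT q,\qquad
\cS=\omega\,n(L_\omega^{-1}-L_{-\omega}^{-1})n=\cS_++\cS_- ,
\end{equation}
\begin{equation}\label{S}
\cS_\pm(\xi,\xi')=\frac{e^{-m_\pm d}}{C(\xi)C(\xi')}
\left[\frac{\pm\omega H-\ep^2\cosh d}{m_\pm}-\ep^2\sinh d\right].
\end{equation}
Here $d=|\xi-\xi'|$, $H=\Omega\cosh d+\cosh(\xi+\xi')$, and
$\ep^2m_\pm^2=1-(\Omega\pm\omega)^2$ with $\re m_\pm>0$.

We work in $\cH=L^2(e^{|\xi|}d\xi)$. The kernels (\ref{S}) are continuous, and
they and their piecewise derivatives are $O(e^{-|\xi|-|\xi'|})$. We let $p$ act
on the kernel, or on the left entry of an inner product, by integration by
parts. Any kernel that is $O(e^{-3|\xi|/4})$ uniformly in $\xi'$ is
Hilbert--Schmidt on $\cH$, so $\cS\cT$ is compact.

A growing mode gives a solution $q\in\cH$ of Eq.~(\ref{BS}), and $q=0$ would
force the whole mode to vanish. Conversely, a solution $q\in\cH$ is smooth, with
$q,q'=O(e^{-|\xi|})$, so $\cT q$ is bounded. Equation~(\ref{L}) then yields
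exponentially decaying $\sqrt n\,X$ and $\sqrt n\,\psi$, and reversing the steps
above gives a decaying mode. \emph{Growing modes therefore correspond exactly to
nonzero solutions of Eq.~(\ref{BS}) in $\cH$ with $\im\omega>0$.}

\medskip
\textit{Appendix B: Nonoscillatory instability.}---Near $\omega=0$ the kernel
$\cS$ is even and analytic in $\omega$, and Eq.~(\ref{S}) gives
$\cS=-n\otimes n/(2\ep^2)+\omega^2\cS_0(\omega)$. Since
$\omega^2\cS_0\cT=O(\omega)$, the operator $I-\cS\cT$ is the product of
$I-\omega^2\cS_0\cT$, which is close to $I$, and a rank-one perturbation of $I$
with determinant
\begin{equation}\label{D}
\mathcal D(\omega)=1+\frac{1}{2\ep^2}
\langle n,\cT(I-\omega^2\cS_0\cT)^{-1}n\rangle .
\end{equation}
We have $\langle n,pn\rangle=0$, and the kernel (\ref{ac}) is $O(\omega)$. Hence
\begin{equation*}
\mathcal D(0)=1+\frac{1}{2\ep^2}\Bigl[\frac{g_2}{2}\langle n,n\rangle
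+g_1^2\langle n',\cS_0(0)n'\rangle\Bigr],\qquad \langle n,n\rangle=4\ep h .
\end{equation*}
The Schr\"odinger operator $n^{-1/2}L_0n^{-1/2}$ has the even ground state
$\sqrt n$ at the isolated eigenvalue zero, so it is invertible on odd functions.
There the resolvent identity gives
$\cS_0(0)=4nL_0^{-1}(n\cos\phi)L_0^{-1}n$. Because $L_0(-\phi/2)=nn'$,
\begin{equation*}
\langle n',\cS_0(0)n'\rangle=\ep\int_{-Q}^{Q}\phi^2\cos\phi\,d\phi
=2\ep(Q^2\ep-2h).
\end{equation*}
Thus $\mathcal D(0)=\Delta$, the factor found independently in Eq.~(\ref{NP}).

For $\omega=i\sigma$ with $\sigma>0$, the compact operator $\cS\cT$ is real and
depends continuously on $\sigma$. The parity of the number of its real
eigenvalues above 1, counted with algebraic multiplicity, can change only where
1 is an eigenvalue (invariance of the Leray--Schauder index). If $\Delta<0$, the
factorization shows that this number is odd for small $\sigma$. For large
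$\sigma$, the kernels of $\cS$ and $\cS p/\omega$ are $O(e^{-\sigma d/\ep})$,
while $|p_j/(p-p_j)|\le1$ for real $p$. By Young's inequality, the norm of
$\cS\cT$ on $L^2\supset\cH$ is then $O(1/\sigma)$, and the number is zero. So
Eq.~(\ref{BS}) has a nonzero solution for some $\sigma>0$.

Finally, $1-Q\cot Q=Q^2/3+\cdots$ is a series in $Q^2$ with positive
coefficients that diverges at $Q=\pi$. The left side of Eq.~(\ref{Qc}) therefore
decreases from $\infty$ to 0. This proves (I).

\medskip
\textit{Appendix C: Small amplitudes.}---Fix $\beta$ and suppose that growing
modes exist along a sequence $Q\to0$. By the symmetry $\omega\to-\omega^*$ we may
take $\re\omega\ge0$. We pass to subsequences along which $\omega$,
$\varpi=\omega/\ep^2$, and $m_\pm$ have finite or infinite limits. Write
$S=\operatorname{sech}\xi$. There are three cases.

(1) \emph{$\varpi$ has a finite limit other than $1/2$.} Here
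$m_\pm^2=1\mp2\Omega\varpi-\ep^2\varpi^2$ stay away from zero, $\cS$ and $\cS p$
are $O(\ep^2)$, and
\begin{equation}\label{Tsmall}
\cT=\frac{g_1}{\ep\varpi}\,p+\frac{g_2}{2}+O(\ep\varpi),
\end{equation}
where the last term is a bound on a kernel. If the limit is nonzero, then
$\cS\cT=O(\ep)$. If it is zero, then $\omega^2\cS_0=O(\ep^2\varpi^2)$ and
$n=O(\ep^2)$, so Eq.~(\ref{D}) gives $\mathcal D=1+O(\ep^2)$. In both cases
Eq.~(\ref{BS}) has no nonzero solution.

(2) \emph{$\varpi\to1/2$.} Use $m=m_+$ as the spectral parameter, with
$\omega=\sqrt{1-\ep^2m^2}-\Omega$. The exponential weights allow analytic
continuation to $|m|\le1/4$. The residue of Eq.~(\ref{S}) at $m=0$ has rank one:
\begin{equation*}
\cS=\frac{2(1-\Omega)}{m}\,E\otimes E+\ep^2\cS_1,\qquad E=\frac{\sinh\xi}{C},
\end{equation*}
with $\cS_1$ analytic in $m$ and $\ep^2$. Since $\ep^2\cS_1\cT=O(\ep)$,
Eq.~(\ref{BS}) is solvable exactly when
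\begin{equation*}
m=F(m)\equiv2(1-\Omega)\langle E,\cT q_m\rangle,\qquad
q_m=(I-\ep^2\cS_1\cT)^{-1}E .
\end{equation*}
As $\langle E,pE\rangle=0$, we have $F=O(\ep^2)$ throughout the disk. By
Rouch\'e's theorem there is exactly one root, and it is $O(\ep^2)$.

At $\ep=0$ we have $E=-S_\xi/2$, and Eq.~(\ref{BS}) gives
\begin{equation*}
\cS/\ep^2\to\varpi S\left[(A-2\varpi)^{-1}-(A+2\varpi)^{-1}\right]S,\qquad
A=-\partial_\xi^2+1-2S^2 .
\end{equation*}
On even functions the pole is absent, and the limit $m\to0$ of the first
resolvent selects the bounded even solution. That solution is unique, since the
even solution $1-\xi\tanh\xi$ of $(A-1)y=0$ is unbounded. The identities
\begin{equation*}
(A+1)S^2=(A-1)(S^2-1)=4S^4-2S^2=4SE_\xi
\end{equation*}
then give $\cS_1E_\xi=-S/8$ at $\ep=m=0$. With Eq.~(\ref{Tsmall}) and
$\langle E,E\rangle=1/6+O(\ep^2)$, we find for $m=O(\ep^2)$
\begin{equation}\label{qm}
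q_m=E+\frac{i\ep g_1}{4}S+O(\ep^2),\qquad
F(m)=\ep^2\Bigl(\frac{g_2}{12}-\frac{g_1^2}{6}\Bigr)+O(\ep^3)
=\frac{\ep^2K}{12}+O(\ep^3).
\end{equation}
If $K<0$, the root has $\re m<0$ and is not a growing mode.

If $K>0$, we need $\im m$. For real $m$ the kernel $\cS_1$ is real and symmetric.
Substituting $E=q_m-\ep^2\cS_1\cT q_m$ and using Eq.~(\ref{ac}) gives the exact
relation
\begin{equation*}
\im\langle E,\cT q_m\rangle=\im\langle q_m,\cT q_m\rangle
=\frac12\sum_jr_j|p_j|\,\Bigl|\int e^{-ip_j\xi}q_m\,d\xi\Bigr|^2 .
\end{equation*}
For $m=O(\ep^2)$ we have $p_j=\ep/(2c_j)+O(\ep^3)$, and by Eq.~(\ref{qm}) the
integral is $(i\pi\ep/4)(g_1-1/c_j)+O(\ep^2)$. Hence
$\im F=\pi^2\Phi\ep^5/64+O(\ep^6)$ at such real $m$. Cauchy's estimate gives
$dF/dm=O(\ep^2)$, so the root satisfies $\im m=[1+O(\ep^2)]\im F(\re m)$.
Finally, $(\Omega+\re\omega)\im\omega=-\ep^2\re m\,\im m$, which yields
Eq.~(\ref{rate}). The root is a growing mode if $\Phi<0$, which proves (III). It
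is not one if $\Phi>0$.

(3) \emph{$|\varpi|\to\infty$.} Write
$\cS_\pm=(\omega/m_\pm)e^{-m_\pm d}A_\pm(\xi,\xi')$. Here $\ep^2/\omega\to0$ and
$\ep^2m_\pm/\omega\to0$, so $A_\pm$ and their piecewise derivatives are uniformly
$O(e^{-|\xi|-|\xi'|})$. From
$\ep^2m_\pm^2=(1-\Omega\mp\omega)(1+\Omega\pm\omega)$ we see that
$|m_+|\to\infty$, and that $|m_-|\to\infty$ unless $\omega\to2$.

Consider either term for which $|m|\to\infty$. Then $\omega/m\to0$, so its
products with the first two terms of Eq.~(\ref{T}) tend to zero in norm. For
$c_j>0$, its product with $p_j/(p-p_j)$ has the kernel
\begin{equation}\label{comp}
\frac{i\omega p_j}{m}\int_{\xi'}^\infty
e^{-m|\xi-y|+ip_j(y-\xi')}A_\pm(\xi,y)\,dy ,
\end{equation}
and $c_j<0$ gives the mirror image. The exponential has modulus at most one.
Split the integral at $y=\xi$. By direct estimation or one integration by parts,
the parts with $y<\xi$ and $y>\xi$ are bounded by a constant times
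\begin{equation*}
\left|\frac{\omega p_j}{m}\right|\min\left(1,|m+ip_j|^{-1}\right)e^{-|\xi|}
\quad\text{and}\quad
\left|\frac{\omega p_j}{m}\right|\min\left(1,|m-ip_j|^{-1}\right)e^{-|\xi|}.
\end{equation*}
If $\omega\to0$, then $|\omega p_j/m|=O(|\omega|^{3/2})$. If $\omega\to\infty$,
then $|m/p_j|\to|c_j|<1$ and both bounds are $O(\ep)$. If $\omega$ has a finite
nonzero limit, both are $O(1/m)$ unless $\ep^2(m^2+p_j^2)\to0$. This
photon--phonon resonance occurs only in $\cS_+$, at
$\omega\to2c_j^2/(1-c_j^2)$, where $m_+\sim-i\sgn(c_j)p_j$.

At resonance, only the part of Eq.~(\ref{comp}) with $y$ between $\xi'$ and $\xi$
survives. Call it $V_j$, including the factor $r_j$. Its kernel is uniformly
$O(e^{-|\xi|})$ and is supported in $c_j(\xi-\xi')>0$. It is thus a Volterra
kernel, with $\|V_j^l\|\le\mathrm{const}^l/(l-1)!$, and $(I-V_j)^{-1}$ is
uniformly bounded. Physically, the scattered light and sound leave on the same
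side, so there is no feedback, as in convective three-wave scattering
\cite{KRB}. The kernel vanishes on the diagonal and obeys
\begin{equation*}
\partial_{\xi'}V_j=-ip_jV_j+O(e^{-|\xi|-|\xi'|}),\qquad
\partial_\xi V_j=-\sgn(c_j)\,m_+V_j+O(e^{-|\xi|}).
\end{equation*}
Integrating the first relation against test functions shows that $V_j\to0$
strongly. Both sound waves can resonate together only if $\beta=0$. In that case
$V_1(\xi,y)V_2(y,\xi')$ has a $y$ derivative equal to $m_+-ip_1$ times itself, up
to $O(e^{-|\xi|-|y|})$. Since $|m_+-ip_1|\sim2|p_1|$, integration gives
$V_1V_2=O(\ep)$, and so $I-V_1-V_2=(I-V_1)(I-V_2)+O(\ep)$.

In all cases, therefore, $\mathcal M=I-\cS_+\cT$ and its inverse are uniformly
bounded, and $\mathcal M^{-1}\to I$ strongly. Equation~(\ref{BS}) reads
$\mathcal Mq=\cS_-\cT q$. If $|m_-|\to\infty$, then $\cS_-\cT\to0$ and $q=0$.

There remains the far band edge, where $\omega\to2$ and $m_-\to m$ with
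$\re m\ge0$. Separating the residue of Eq.~(\ref{S}) gives
\begin{equation*}
\cS_-=-\frac{2(1+\Omega)}{m_-}\,\tilde E\otimes\tilde E+\cS_2,\qquad
\tilde E=\frac{\cosh\xi}{C}\to\frac S2,\qquad
\cS_2\to S(\xi)\frac{1-e^{-md}}{m}S(\xi'),
\end{equation*}
where the last fraction means $d$ if $m=0$. Write $p_j/(p-p_j)=-1+p/(p-p_j)$.
Two integrations by parts show that the second term contributes $O(\ep)$ to
$\cS_2\cT$ and to $\langle\tilde E,\cT\,\cdot\,\rangle$. By Eq.~(\ref{T}), $\cT$
may be replaced by $J$ in both, with an error $O(\ep)$ in norm.

Normalize $\|q\|=1$. The coefficient of $\tilde E$ in $\mathcal Mq=\cS_-\cT q$ is
bounded, because the other terms are. Since $\cS_2\cT$ converges in norm to a
compact operator, a subsequence of $q$ converges in $\cH$ to a nonzero limit
$S\Psi$. For some constant $a$,
\begin{equation*}
\Psi=-a+J\int\frac{1-e^{-md}}{m}\,S^2\Psi\,d\xi',\qquad
ma=J\int S^2\Psi\,d\xi .
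\end{equation*}
Consequently
\begin{equation*}
-\Psi_{\xi\xi}+2JS^2\Psi=-m^2\Psi,\qquad
\Psi_\xi\pm m\Psi\to0\quad(\xi\to\pm\infty).
\end{equation*}
Let $J>0$, multiply by $\Psi^*$, and integrate. If $\re m>0$, we obtain $m^2<0$,
which is impossible. If $m=0$, we obtain $\Psi=0$. If $m$ is imaginary and
nonzero, the imaginary part shows that both outgoing amplitudes vanish, and again
$\Psi=0$. Case (3) is thus excluded.

Under the hypotheses of (II), none of the three cases can occur. This proves
(II).

\medskip
\textit{Appendix D: Signs of the coefficients.}---Assume Eq.~(\ref{phys}). Put
$Y=\cosh2\eta$, $Y_s=(1+\beta_s^2)/(1-\beta_s^2)$, and
$\tilde\lambda=\lambda/(1-\beta_s^2)$. The substitution $\beta\to1/\beta$ is
$Y\to-Y$, and
\begin{equation*}
G=\chi_s(2+Y)-\tilde\lambda\frac{(1+Y)^2}{Y-Y_s},\qquad
JG=2Y\Bigl[\chi_s-\tilde\lambda\,\frac{Y^2+1+2Y_s}{Y^2-Y_s^2}\Bigr].
\end{equation*}
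Condition (\ref{phys}) says that $Y_s<2$ and that $G\ge0$ at $Y=2$, which implies
$\tilde\lambda<\chi_s$. The quadratic $(Y-Y_s)G$ is negative at $-1$ and at
$Y_s$. Its roots therefore satisfy $Y_0<-1$ and $Y_s<Y_{\rm cr}\le2$, and
\begin{equation*}
\frac1G=\frac{a_0}{Y-Y_0}+\frac{a_1}{Y-Y_{\rm cr}}\quad(a_0,a_1>0),\qquad
\partial_\eta^2\frac1{Y-a}=\frac{4(Y^2+aY-2)}{(Y-a)^3}.
\end{equation*}
For $1\le Y<Y_{\rm cr}$ both terms have negative second derivatives, so $K$ has
the sign of $G$. Also, $K\to-4$ as $Y\to\infty$, and
$K\to4(2+2Y-Y^2)/(2+Y)^2$ as $\lambda\to0$ at fixed $Y\ne Y_s$. The last
expression changes sign at $Y=1+\sqrt3$, that is, at $\beta^2=2\sqrt3-3$.

For $Y<Y_s$, both $G$ and $JG$ are positive. For $Y>Y_s$, the bracket in $JG$
increases from $-\infty$ and vanishes once, at
\begin{equation*}
Y_J^2=\frac{\chi_sY_s^2+\tilde\lambda(1+2Y_s)}{\chi_s-\tilde\lambda},\qquad
\beta_J^2=\frac{Y_J-1}{Y_J+1}.
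\end{equation*}
Since $G(1/\beta)>0$ for $Y\le2$, the function $JG=G(\beta)-G(1/\beta)$ is
negative on $(Y_s,Y_{\rm cr}]$. Hence $Y_J>Y_{\rm cr}$, and $J$ has the tabulated
signs.

Finally,
$r_{1,2}/|c_{1,2}|=\lambda\sgn(\beta_s\mp\beta)/
[\beta_sG\gamma^4(\beta_s\mp\beta)^4]$.
For $\beta<\beta_s$ both weights are positive and $c_1\ne c_2$, so $\Phi>0$. For
$\beta>\beta_{\rm cr}$, the function $1/G$ is positive and decreasing, so
$g_1>0$, while $c_2<c_1<0$. The negative term $j=1$ then has both the larger
weight and the larger square, so $\Phi<0$.

\end{document}
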